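\documentclass{amsart}
\usepackage{amssymb}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{coro}[intro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mnc}{M^{\mathrm{nc}}}
\let\De=\Delta
\let\eps=\varepsilon
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Riesz transforms on hyperbolic $3$-manifolds}
\author{Claude}
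\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold and $\De\ge0$ its Laplacian. The Riesz transform $\cR=\nabla\De^{-1/2}$ is the partial isometry of $L^2$ that appears in the polar decomposition $\nabla=\cR\De^{1/2}$. We call it bounded on $L^p$ if $\|\cR g\|_p\le C\|g\|_p$ for all $g\in L^2\cap L^p$. Strichartz \cite{Str} asked for which $M$ and $p$ this holds. The heat semigroup is bounded and analytic on $L^p$ for $1<p<\infty$ \cite{St}, so a necessary condition is
\begin{equation}\tag{$G_p$}
\sup_{t>0}\sqrt t\,\bigl\|\nabla e^{-t\De}\bigr\|_{L^p\to L^p}<\infty .
\end{equation}

Below the exponent $2$ the question was recently settled by R.~Chen, Jiang, B.~Li and H.-Q.~Li.

\begin{theo}[\cite{CJLL}]\label{thA}
On every complete Riemannian manifold, $\cR$ is bounded on $L^p$ for $1<p\le2$.
\end{theo}

For $p>2$ the answer depends on the geometry \cite{CD,CCH}. In negative curvature the basic result goes back to Lohou\'e \cite{Lo}. It was extended in \cite[Theorem 1.9]{ACDH}, \cite{MM} and \cite{JKW}.

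\begin{theo}\label{thB}
Suppose that the Ricci curvature of $M$ is bounded from below and that the spectrum of $\De$ lies in $\{0\}\cup[\lambda,\infty)$ for some $\lambda>0$. Then $\cR$ is bounded on $L^p$ for $1<p<\infty$.
\end{theo}

Consider now a hyperbolic $3$-manifold with finitely generated fundamental group. If it is geometrically finite, Theorem \ref{thB} applies. Otherwise it has a degenerate end, and $0$ is a non-isolated point of its spectrum \cite{Ca1}.

The known criteria without a spectral gap do not cover this second class. They assume volume doubling and a Poincar\'e inequality \cite{ACDH,AC}, a global Sobolev inequality \cite{Car,De,He}, explicit models for the ends \cite{CCH,HS}, or a pointwise domination of $\nabla e^{-t\De}$ \cite{CDLY}. A degenerate end is parabolic and may contain infinitely many arbitrarily deep Margulis tubes, while the other ends may grow exponentially. One case that was understood is the infinite cyclic cover of a closed fibred manifold, where $\cR$ is bounded for all $p$ by a theorem of Dungey \cite{Du}. See also \cite{Car2} for manifolds with narrow ends.

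Our main result answers Strichartz's question for the whole class.

\begin{theo}\label{main}
Let $M$ be a complete orientable hyperbolic $3$-manifold with finitely generated fundamental group. The following are equivalent.
\begin{enumerate}
\item[i)] $\cR$ is bounded on $L^p$ for every $p\in(1,\infty)$.
\item[ii)] $\cR$ is bounded on $L^p$ for some $p>2$.
\item[iii)] $(G_p)$ holds for some $p>2$.
\item[iv)] No degenerate end of $M$ abuts a rank one cusp, and the Margulis tubes of $M$ have uniformly bounded volume.
\end{enumerate}
\end{theo}

So the range of boundedness is always $(1,\infty)$ or $(1,2]$. No assumption is made on the injectivity radius, and the ends may be compressible. Condition iv) bounds the volume of the tubes and not their radius, so it allows arbitrarily short geodesics.

\begin{coro}\label{cor}
Let $M$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[a)] If $M$ has positive injectivity radius, then $\cR$ is bounded on $L^p$ for all $p\in(1,\infty)$.
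\item[b)] Suppose that $M$ is the infinite cyclic cover associated with a fibration over the circle of a non-compact hyperbolic $3$-manifold of finite volume. Then $\cR$ is unbounded on $L^p$ for every $p>2$.
\end{enumerate}
\end{coro}

In a) there are no cusps and the tubes have bounded radius. In b) both ends of the non-cuspidal part are degenerate, and each puncture of the fibre gives a rank one cusp which they abut. The cyclic cover of the figure-eight knot complement is an example.

The obstruction comes from the thin part. Near a suitable point of a long tube or cusp, heat needs time about $L^2/\log L$ to travel a distance $L$ along the boundary. Two boundary points at that distance are, however, joined through the interior by a path of length about $\log L$, and for $p>2$ this forces a large gradient. To find a suitable point we sweep out the end by cycles of bounded area and adapt a lemma of Parsons \cite{Pa} on graph searching.

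When iv) holds, we compare a function with one assembled from one-dimensional models of the degenerate ends. As in Carron's work on connected sums \cite{Car}, the remainder $u$ is estimated with a Green operator and the inequality $\|\nabla u\|_p\le C(\|\De u\|_p+\|u\|_p)$. We then split the problem into an elliptic estimate and a reverse Riesz inequality, following the scheme of Auscher and Coulhon \cite{AC}.

\section{Geometric preliminaries}

From now on $M=\Gamma\backslash\HH^3$ is as in Theorem \ref{main}. If $\Gamma$ is elementary, then iv) holds and Theorem \ref{thB} applies. So we assume that $\Gamma$ is non-elementary, and we write $C(M)$ for the convex core. Functions are real valued. The constants $c,C>0$ may depend on $M$ and $p$.

\subsection{The thin part}\label{thin}
The thin part is the set of points that lie on an essential loop of length at most $\eps$. We fix $\eps\in(0,1)$ below the Margulis constant. We take it so small that distinct components of the thin part are at distance at least $10$, and that the $1$-neighbourhood of a component is again an embedded tube or cusp. In iv), tubes are taken with respect to this $\eps$; any small enough value will do.

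We call a component \emph{deep} if it is a cusp or a tube of radius $R\ge2$. For a cusp we put $R=\infty$. The other components have bounded diameter and bounded volume.

Let $X$ be the complement of the interiors of the deep components. It is connected, and the injectivity radius of $M$ is bounded from below on $X$. We denote by $d_X$ the path metric of $X$ and by $B_X(x,\tau)$ its balls. We have $\vol B_X(x,1/2)\ge c$. The outward normal segments of length $1$ issued from $\partial X$ are disjoint and lie in $X$, so
\begin{equation}\label{collar}
\area\bigl(\partial X\cap B_X(x,\tau)\bigr)\le \vol B_X(x,\tau+1).
\end{equation}

Let $s=d(\cdot,X)$ be the depth. In a deep component $T$, let $\pi$ be the normal projection to $\partial T$, defined away from the core geodesic. The metric of a cusp is $ds^2+e^{-2s}g_{\partial T}$, and that of a tube is
$$ds^2+\cosh^2(R-s)\,dz^2+\sinh^2(R-s)\,d\vartheta^2 .$$
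We shall use the following consequences.

\begin{enumerate}
\item[(T1)] In $T$ the volume element is at most $e^{-2s}\,ds\,d\!\area_{\partial T}$, and $\dive(-\nabla s)\ge2$.
\item[(T2)] On $T\cap\{s\le R-1\}$ the metric is uniformly bi-Lipschitz to $ds^2+e^{-2s}g_{\partial T}$.
\item[(T3)] $\partial T$ is a flat torus or cylinder whose systole $b$ lies in $[\eps,C\eps]$. Put $\ell(T)=\area(\partial T)/b\in(0,\infty]$. Each point of $\partial T$ is the centre of an embedded flat annulus $(-\ell(T)/2,\ell(T)/2)\times\R/b\Z$. The quantities $\ell(T)$, $\diam\partial T$ and $\vol T$ are uniformly comparable, and they are at most $Ce^R$.
\end{enumerate}

For (T3), note that an essential loop of length $\eps$ based on $\partial T$ projects to a loop of length at most $C\eps$ in $\partial T$. Moreover $\vol T=\frac12\tanh R\cdot\area\partial T$, and in a tube $\diam\partial T\le Ce^R$. We have $\ell(T)=\infty$ exactly when $T$ is a rank one cusp.

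\subsection{Degenerate ends}\label{ends}
Let $P$ be the union of the cusps and $\Mnc$ the complement of its interior. We use the tameness theorem \cite{Ag,CG} in the following form. There are finitely many cusps, and $\Mnc$ is the union of a compact set and of finitely many disjoint neighbourhoods $U\cong\bar S\times[0,\infty)$ of its ends. Here $\bar S$ is a compact connected surface and $U\cap P=\partial\bar S\times[0,\infty)$.

An end is geometrically finite if $U\cap C(M)$ is compact, and degenerate otherwise. It abuts a rank one cusp if $\partial\bar S\neq\emptyset$. We fix a point $o\in X$ outside $P$ and outside all the sets $U$.

Let $U$ be the neighbourhood of a degenerate end. Let $S$ be the punctured surface obtained by attaching a half-infinite cylinder to each boundary curve of $\bar S$. The inclusion of $\bar S\times\{0\}$ extends, by vertical rays in the cusps, to a proper map $\iota:S\to U\cup P$. We call a proper map $f:S\to M$ an \emph{admissible surface} if it has the following two properties.
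\begin{itemize}
\item For some triangulation of $S$, with the punctures among its vertices, $f$ maps each face onto a totally geodesic triangle. The punctures are the ideal vertices.
\item It is properly homotopic to $\iota$ within $U\cup P$, by a homotopy that keeps a neighbourhood of the punctures in $P$.
\end{itemize}
Triangulations are meant in the generalized sense, in which edges and vertices of a face may be identified. Besides tameness, this is all we need from the theory of Kleinian groups.

\begin{thm}[Thurston, Bonahon, Canary \cite{Bo,Ca2,Ca3}]\label{canary}
For each degenerate end there is a constant $A$ with the following properties.
\begin{enumerate}
\item[1)] There is a sequence of admissible surfaces, each with at most $A$ faces, whose intersections with $\Mnc$ leave every compact set.
\item[2)] Every point of $U$ outside a compact set lies on an admissible surface $f(S)$ with this property: any two points of $f(S)$ are joined by a path in $f(S)$ that has length at most $A$ outside the thin part.
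\end{enumerate}
\end{thm}

Part 1) is geometric tameness; one may take the ``useful'' simplicial hyperbolic surfaces of \cite{Ca3}. Part 2) is the Filling Theorem of \cite{Ca3} together with the Bounded Diameter Lemma.

Choose a minimizing ray $\gamma$ of $(X,d_X)$ that starts at $o$ and exits the end. It has intersection number $\pm1$ with $\iota$, and hence with every admissible surface.

\begin{lem}\label{chain}
There is a constant $A$ with the following property. For each $x\in X\cap U$ outside a compact set, there are $m\le A$ deep components $T_1,\dots,T_m$, all meeting an admissible surface through $x$, such that
$$d_X(x,\partial T_i)\le A+A\sum_{l<i}\ell(T_l),\qquad d_X(x,\gamma)\le A+A\sum_{l\le m}\ell(T_l).$$
\end{lem}

\begin{proof}
The surface given by Theorem \ref{canary}, 2) meets $\gamma$. So $x$ is joined to $\gamma$ by a path of bounded length outside the thin part. This path meets a bounded number of thin components, since they are $10$ apart.

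Treat these components in order, replacing the portion between the first entry and the last exit by a shortcut. In a deep component $T$, use a path in $\partial T$ of length at most $C\ell(T)$. In any other component, use a path of bounded length.
\end{proof}

\subsection{Sweeping out a degenerate end}
We write $UJ$ for the part $\bar S\times J$ of $U$. The next lemma is a version for cycles of Canary's interpolation by elementary moves \cite{Ca3}. Since only areas matter, no incompressibility is needed.

\begin{lem}\label{sweep}
There are constants $a,A$ with the following property. For every $a'>a$ there are measurable sets $\Omega_0=\emptyset,\Omega_1,\dots,\Omega_N$ in $M$, of perimeter at most $A$, such that $\vol(\Omega_i\triangle\Omega_{i+1})\le A$ and $\Omega_N\supset U[a,a']$.
\end{lem}

\begin{proof}
Fix a surface $f_0$ from Theorem \ref{canary}, 1), and choose $a$ with $f_0(S)\cap\Mnc\subset U[0,a)$. Take a second one, $f_1$, with $f_1(S)\cap\Mnc\subset U(a',\infty)$. Let $\cT_0,\cT_1$ be their triangulations. We may subdivide some faces and precompose $f_1$ with a homeomorphism isotopic to the identity. So we may assume that $\cT_0$ and $\cT_1$ have the same vertices, and still a bounded number of faces.

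Since $f_0$ and $f_1$ are homotopic, they have lifts to the universal cover of $S$ that are equivariant for the same homomorphism $\pi_1(S)\to\Gamma$. These lifts define equivariant maps $v_0,v_1$ from the lifted vertices to $\overline{\HH^3}$.

For a triangulation $\cT$ with this vertex set and for $v\in\{v_0,v_1\}$, define a $2$-current $z(\cT,v)$ in $M$ as follows. Lift each oriented face, span the images of its vertices by a straight triangle, project to $M$, and add up. A straight triangle has area at most $\pi$, so $z(\cT,v)$ has bounded mass. The currents of $f_0$ and $f_1$ are $z(\cT_0,v_0)$ and $z(\cT_1,v_1)$.

Straight simplices are affine in the Klein model, so the usual boundary formula holds for them, degenerate ones included. A straight tetrahedron has bounded volume. Its projection to $M$, counted with sign and multiplicity, is therefore an integer valued function of bounded $L^1$ norm. The boundary formula survives projection because all masses are finite.

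The difference $z(\cT_0,v_1)-z(\cT_0,v_0)$ bounds a sum of at most eight straight tetrahedra per face. To see this, split the quadrilateral over each edge by a diagonal, equivariantly, and cone off the boundary of the prism over each face. Next, $\cT_0$ and $\cT_1$ are related by a finite sequence of flips \cite{Ha}. A flip changes $z(\cdot,v_1)$ by the boundary of one straight tetrahedron.

We obtain integer valued functions $W_0=0,W_1,\dots,W_N$ in $L^1(M)$ such that $\|W_{i+1}-W_i\|_1\le C$. The boundary of each $W_i$ has the form $z(\cT,v)-z(\cT_0,v_0)$, and that of $W_N$ is $f_1-f_0$. Put $\Omega_i=\{W_i\ne0\}$. As $\one_{\Omega_i}=\min(|W_i|,1)$, the bounds on perimeters and symmetric differences follow.

The function $W_N$ is locally constant off $f_0(S)\cup f_1(S)$. It is integrable, so it vanishes on $U(a'',\infty)$ for large $a''$. A vertical line from $U[a,a']$ to $U(a'',\infty)$ misses $f_0$ and has intersection number $\pm1$ with $f_1$. Hence $W_N=\pm1$ on $U[a,a']$.
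\end{proof}

We now discretize. Let $G$ be the graph whose vertices form a maximal $1$-separated subset of $(X,d_X)$, two vertices being adjacent when their distance is at most $3$. It has bounded degree and is quasi-isometric to $X$. We regard its balls $B_G(v,n)$ as induced subgraphs.

A \emph{sweep} of a finite graph $H$ is a sequence of black and white colourings of its vertices. It starts all white, ends all black, and changes at most one vertex at each step. Its cost is the largest number of two-coloured edges at any time. Let $\sw(H)$ be the least cost of a sweep.

\begin{lem}\label{width}
There is a constant $\kappa$ such that $\sw(H)\le\kappa$ for every finite subgraph $H\subset G$ whose vertices $v$ satisfy $B_X(v,1)\subset U[a,\infty)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{sweep} with $a'$ large. At stage $i$, colour $v$ black if $\Omega_i$ occupies more than half of $B_X(v,1)$. The first colouring of $H$ is white and the last is black.

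By the $L^1$ Poincar\'e inequality on balls \cite{Bu}, if both $\Omega_i$ and its complement have volume at least $c$ in $B(v,4)$, then $\Omega_i$ has perimeter at least $c'$ there. The balls $B(v,4)$ have bounded overlap. So this happens for a bounded number of vertices, and the number of two-coloured edges at each stage is bounded.

Suppose that $v$ changes colour between stages $i$ and $i+1$. Then either $\Omega_i$ occupies between a quarter and three quarters of $B_X(v,1)$, or $\Omega_i\triangle\Omega_{i+1}$ occupies at least a quarter of it. Each alternative concerns a bounded number of vertices. Changing them one at a time gives a sweep of bounded cost.
\end{proof}

\subsection{Linear growth near a long component}
The following lemma is the analogue for sweeps of Parsons' three branch lemma \cite{Pa}.

\begin{lem}\label{parsons}
Let $H_1,H_2,H_3$ be disjoint connected subgraphs of a finite graph $H$, with $\sw(H_i)\ge m\ge1$. Suppose that for each $i$ the two other subgraphs lie in a connected subgraph $H_i'$ of $H$ that is disjoint from $H_i$. Then $\sw(H)>m$.
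\end{lem}

\begin{proof}
Suppose that $H$ has a sweep of cost at most $m$. Call a time $i$-critical if $H_i$ has $m$ two-coloured edges. At such a time $H_i'$ has only one colour, and we give that colour to the time. We also call the initial time white and the final time black.

Among the coloured times there are two consecutive ones, the first white and the second black. Two of the $H_j$ are entirely white at the first, and two are entirely black at the second. So some $H_j$ is swept between them. There is then a $j$-critical time strictly in between, which is a contradiction.
\end{proof}

\begin{lem}\label{growth}
Let $Y$ be a set of vertices of $G$ that contains balls of arbitrarily large radius. Suppose that $\sw$ is bounded on the balls contained in $Y$. Then there is a constant $C$ such that $Y$ contains balls $B_G(v,N)$, with $N$ arbitrarily large, satisfying $\#B_G(v,n)\le Cn$ for $1\le n\le N$.
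\end{lem}

\begin{proof}
Let $m\ge1$ be the least integer such that $Y$ contains balls of arbitrarily large radius with $\sw\le m$. By minimality there is an integer $q\ge1$ such that every ball of radius $q$ contained in $Y$ has $\sw\ge m$. Take $H=B_G(v,N+q)\subset Y$ with $\sw(H)\le m$, and let $n\le N$.

Suppose that the sphere of radius $n$ about $v$ contains three points $y_1,y_2,y_3$ at mutual distances greater than $2q$. The balls $H_i=B_G(y_i,q)$ are disjoint. For $j\ne i$, a geodesic from $y_j$ to $v$ misses $H_i$. Indeed, a common point would be at distance at least $n-q$ from $v$, hence within $q$ of both $y_j$ and $y_i$. Lemma \ref{parsons} now gives $\sw(H)>m$, which is false.

So each sphere of radius $n\le N$ is covered by two balls of radius $2q$, and has bounded cardinality.
\end{proof}

\begin{prop}\label{select}
Suppose that condition iv) of Theorem \ref{main} fails. Then there is a constant $C_0$ such that, for arbitrarily large $L$, there are a deep component $T$ and a point $x\in\partial T$ with
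$$\ell(T)\ge L^2,\qquad \vol B_X(x,\tau)\le C_0\tau\quad\text{for } L\le\tau\le L^2 .$$
\end{prop}

\begin{proof}
A compact set meets finitely many tubes, and core geodesics lie in $C(M)$. So there is a degenerate end $U$ which either abuts a rank one cusp or contains tubes with $\ell(T)\to\infty$. In both cases, for every $L$, there are points arbitrarily far out in $U$ that lie on the boundary of a component with $\ell(T)\ge L^2$.

Suppose first that $X\cap U$ lies within bounded $d_X$-distance of $\gamma$. Since $\gamma$ is minimizing, $\vol B_X(x,\tau)\le C\tau$ whenever $\tau\ge1$ and $B_X(x,\tau)\subset U$. The points just described then have the required property.

Otherwise, let $Y$ be the set of vertices $v\in U$ with $d_X(v,\gamma)\ge C_1$. We choose $C_1$ so large that Lemmas \ref{chain} and \ref{width} apply to these vertices. The frontier of $X\cap U$ in $X$ is compact, so $Y$ contains arbitrarily large balls. By Lemma \ref{growth}, for arbitrarily large $D$ there is $y\in Y$ with
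$$d_X(y,\gamma)\ge D,\qquad \vol B_X(y,\tau)\le C\tau\quad\text{for }1\le\tau\le D,$$
where $C$ does not depend on $D$.

Let $A$ be the constant of Lemma \ref{chain}, which we may take to be an integer. Given any $L_1\ge A$, put $L_{i+1}=L_i+AL_i^2$ and choose $D>2L_{A+1}^2$. Apply Lemma \ref{chain} to $y$. If $\ell(T_i)<L_i^2$ for all $i$, then $d_X(y,\gamma)\le L_{A+1}<D$, which is false.

Let $i$ be the first index with $\ell(T_i)\ge L_i^2$, and put $L=L_i$. There is $x\in\partial T_i$ with $d_X(x,y)\le L$. For $L\le\tau\le L^2$ we get $\vol B_X(x,\tau)\le\vol B_X(y,2\tau)\le2C\tau$.
\end{proof}

\section{Analytic preliminaries}

We fix $p\in(2,\infty)$ and put
$$\cD=\{f\in L^2\cap L^p:\ \De f\in L^2\cap L^p\}.$$
We also fix a smooth non-decreasing function $\theta$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$.

\subsection{Local estimates}
Since the Ricci curvature is bounded from below, Bakry's theorem \cite{Ba} gives
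\begin{equation}\label{bakry}
\|\nabla f\|_p\le C\bigl(\|\De^{1/2}f\|_p+\|f\|_p\bigr)
\end{equation}
whenever $f$ and $\De^{1/2}f$ belong to $L^2\cap L^p$. The operator $\De^{1/2}(1+\De)^{-1}$ is bounded on $L^p$. Therefore
\begin{equation}\label{interp}
\|\nabla f\|_p\le C\bigl(\|\De f\|_p+\|f\|_p\bigr),\qquad f\in\cD .
\end{equation}
We shall also use the $L^2$ Poincar\'e inequality on balls, whose constant depends only on an upper bound for the radius \cite{Bu}.

\subsection{A Green operator}
Let $r=d(\cdot,C(M))$ and $K=\{r\le1\}\cap\{s\le1\}$.

\begin{lem}\label{gap}
For all $u\in W^{1,2}(M)$,
\begin{equation}\label{hardy}
\int_M u^2\le C\int_M|\nabla u|^2+C\int_K u^2 .
\end{equation}
The operator $(\De+\one_K)^{-1}$ is bounded on $L^2$ and on $L^p$.
\end{lem}

\begin{proof}
Outside $C(M)$ the function $r$ is locally $C^{1,1}$, and $\dive\nabla r\ge2\tanh r$ by convexity. So the field $Z_1=\theta(r)\nabla r$ has non-negative divergence, and $\dive Z_1\ge1$ on $\{r\ge1\}$.

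By (T1), the field $Z_2=-\theta(s)\nabla s$ satisfies $\dive Z_2\ge-\sup\theta'$ everywhere and $\dive Z_2\ge2$ on $\{s\ge1\}$. Core geodesics have codimension two, so they carry no part of the distributional divergence.

Hence $Z=(1+\sup\theta')Z_1+Z_2$ is bounded, and $\dive Z\ge1-C\one_K$. For $u\in C_0^\infty(M)$, the identity $\int u^2\dive Z=-2\int u\,Z\cdot\nabla u$ gives \eqref{hardy}. The general case follows by density.

Thus the semigroup of $\De+\one_K$ decays exponentially on $L^2$. It is a contraction on $L^\infty$, so it also decays exponentially on $L^p$.
\end{proof}

\subsection{An estimate from the Poisson operator}
The next lemma takes the place of heat kernel bounds. It uses only conservation of mass, in the spirit of the obstacle method of \cite{CJLL}.

\begin{lem}\label{mass}
If $b\in W^{1,2}(M)$ vanishes outside a set $\Omega$ of finite volume, then
$$\|\De^{1/2}b\|_1\le2(\vol\Omega)^{1/2}\|\nabla b\|_2 .$$
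\end{lem}

\begin{proof}
The operator $Q_t=e^{-t\sqrt\De}$ preserves positivity and is a contraction of $L^1$. Hence
$$\int_{M\setminus\Omega}|b-Q_tb|\le\int_{M\setminus\Omega}Q_t|b|\le\int_\Omega\bigl(|b|-Q_t|b|\bigr).$$
We have $\|u-Q_tu\|_2\le t\|\nabla u\|_2$ for $u=b$ and for $u=|b|$. It follows that
$$\|b-Q_tb\|_1\le2t(\vol\Omega)^{1/2}\|\nabla b\|_2 .$$
Divide by $t$, let $t\to0$, and use Fatou's lemma.
\end{proof}

\section{Proof of the main theorem}

The implications i)$\Rightarrow$ii)$\Rightarrow$iii) are immediate. We prove iii)$\Rightarrow$iv) in \S\ref{neg}, and iv)$\Rightarrow$i) in \S\ref{level}--\S\ref{concl}.

\subsection{Failure of the gradient estimate}\label{neg}
Suppose that iv) fails. Let $L$, $T$, $x$ be given by Proposition \ref{select}, with $L$ large. Constants will not depend on $L$.

Let $\delta(y)$ be the distance from $x$ to $y$ for the conformal length element $e^{s}|dy|$, and put
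$$\varphi=\min\bigl(1,(2-\delta/L)_+\bigr).$$
This is a Lipschitz function with compact support, and $|\nabla\varphi|\le e^s/L$.

\begin{lem}\label{test}
We have $\vol(\supp\varphi)\le CL$ and $\|\nabla\varphi\|_2^2\le CL^{-1}\log L$.
\end{lem}

\begin{proof}
Let $\delta(y)\le2L$, with $y$ not on a core geodesic. Then $e^{s(y)}\le2L+1$. Put $\pi(y)=y$ if $y\in X$. We claim that $d_X(x,\pi(y))\le CL$.

Take a path from $x$ to $y$ of weighted length at most $3L$, and consider one of its excursions into a deep component $T'$ of radius $R$. If the excursion stays in $\{s\le R-1\}$, then by (T2) its projection to $\partial T'$ has length at most $C$ times its weighted length. Otherwise its weighted length is at least $e^{R-1}-1\ge ce^R$. By (T3) we can then join the projections of its endpoints by a path in $\partial T'$ of length at most $Ce^R$. Replacing all excursions in this way proves the claim.

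By Proposition \ref{select} and \eqref{collar}, the ball $B_X(x,CL)$ has volume at most $CL$ and meets $\partial X$ in area at most $CL$. Now (T1) gives $\vol(\supp\varphi)\le CL$ and
$$\int|\nabla\varphi|^2\le\frac{1}{L^2}\Bigl(CL+CL\int_0^{\log(2L+1)}e^{2s}e^{-2s}\,ds\Bigr)\le\frac{C\log L}{L}.\qedhere$$
\end{proof}

Put $t=\eta L^2/\log L$, where $\eta>0$ is a small constant, and let $u=e^{-t\De}\varphi$. The spectral theorem and Lemma \ref{test} give
\begin{equation}\label{close}
\|u-\varphi\|_2^2\le t\|\nabla\varphi\|_2^2\le C\eta L,\qquad \|u\|_2^2\le CL .
\end{equation}

Let $(\xi,\zeta)\in(-\ell(T)/2,\ell(T)/2)\times\R/b\Z$ be the coordinates of (T3) centred at $x$, and put $y=e^s$. Since $Ce^R\ge\ell(T)\ge L^2$, the metric of $T$ is uniformly bi-Lipschitz to
$$y^{-2}(d\xi^2+d\zeta^2+dy^2)\qquad\text{on }\{|\xi|\le cL^2,\ 1\le y\le cL^2\}.$$
Let $\bar u(\xi,y)$ be the mean of $u$ in $\zeta$.

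We have $\varphi=1$ for $|\xi|\le L/2$ and $1\le y\le2$. If $\eta$ is small enough, the first inequality in \eqref{close} gives a point of this rectangle where $\bar u\ge3/4$. If the constant $C_1$ is large enough, the second gives a point with $|\xi|\le C_1L$ and $1\le y\le2$ where $\bar u\le1/4$.

Consider a box $Q=[\xi_0-2^k,\xi_0+2^k]\times[2^k,2^{k+1}]$ in our range of coordinates, and let $D$ denote the Euclidean gradient. Then
$$\int_Q|D\bar u|^p\,d\xi\,dy\le C2^{k(3-p)}\|\nabla u\|_p^p .$$
Since $p>2$, Morrey's inequality in the plane gives
$$\osc_Q\bar u\le C2^{k(1-2/p)}\|D\bar u\|_{L^p(Q)}\le C2^{k/p}\|\nabla u\|_p .$$
Above each of our two points take the column of boxes with $k=0,\dots,n$, where $2^{n-1}<2C_1L\le2^n$. The two top boxes intersect. Summing the oscillations, we get $1/2\le CL^{1/p}\|\nabla u\|_p$.

On the other hand $\|\varphi\|_p\le CL^{1/p}$. Therefore
$$\sqrt t\,\bigl\|\nabla e^{-t\De}\bigr\|_{L^p\to L^p}\ge c\,\frac{L^{1-2/p}}{\sqrt{\log L}} .$$
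As $L$ is arbitrarily large, $(G_p)$ fails for every $p>2$. This proves iii)$\Rightarrow$iv).

\subsection{A level function on the degenerate ends}\label{level}
From now on we assume iv). Let $U_1,\dots,U_k$ be the neighbourhoods of the degenerate ends, with $k\ge0$, and let $\gamma_1,\dots,\gamma_k$ be their rays.

The sets $U_j$ are disjoint from $P$, so admissible surfaces stay in $U_j$. The deep components they meet are tubes with bounded $\ell(T)$. By Lemma \ref{chain}, $X\cap U_j$ lies within bounded $d_X$-distance of $\gamma_j$. As $\gamma_j$ is minimizing,
\begin{equation}\label{ray}
d_X\bigl(x,\gamma_j(d_X(o,x))\bigr)\le C,\qquad x\in X\cap U_j .
\end{equation}

We next check that $K\setminus\bigcup U_j$ is bounded. Each point of $K$ is within distance $1$ of $C(M)\cap\{s\le2\}$, and $C(M)\cap\Mnc\setminus\bigcup U_j$ is bounded. So it is enough to see that $C(M)\cap T\cap\{s\le2\}$ is bounded for each cusp $T$.

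This is clear in rank two. In rank one, $C(M)\cap\partial T$ is bounded by iv). Put the parabolic point at infinity in the upper half-space. The vertical geodesics above the other limit points lie in the convex hull. So the limit set lies in a strip, and the hull lies above that strip. This proves the assertion.

Put $\rho^0=d_X(o,\cdot)$ on $X$. Extend it to each deep tube $T$ that meets some $U_j$ by
$$\rho^0=(1-\theta(s))\,\rho^0\circ\pi+\theta(s)\min_{\partial T}\rho^0 .$$
The boundaries $\partial T$ have bounded diameter, so this extension is uniformly Lipschitz. Choose $n_0$ so large that $\rho^0<n_0$ on the part of each $U_j$ within distance $5$ of its frontier. Consider the function equal to $(\rho^0-n_0)_+$ on $U_j$ and to $0$ elsewhere. Convolve its lift to $\HH^3$ with a smooth radial probability density supported in the unit ball.

This gives a smooth function $\rho_j\ge0$ on $M$, supported in $U_j$, with
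$$|\nabla\rho_j|+|\De\rho_j|\le C,\qquad |\rho_j-\rho^0|\le C\ \text{ on }U_j .$$
Put $\rho=\sum_j\rho_j$. Each set $\{0<\rho\le t\}$ is bounded.

Let $I=\{0\}\cup\{(j,n):1\le j\le k,\ n\ge1\}$. Put $|0|=0$, $x_0=o$ and $M_0=\{\rho=0\}$. For $i=(j,n)$ put
$$|i|=n,\qquad x_i=\gamma_j(n),\qquad M_i=\{n-1<\rho_j\le n\},\qquad \chi_i=\theta(\rho_j-n+1).$$
Let $i^-=(j,n-1)$ if $n>1$, and $i^-=0$ if $n=1$.

The sets $M_i$ partition $M$, and $|\rho(x_i)-|i||\le C$. By \eqref{ray}, for $i\ne0$ the set $M_i$ is covered by a ball of bounded radius and a bounded number of tubes. So iv) gives
\begin{equation}\label{slab}
\vol M_i\le C\qquad(i\ne0).
\end{equation}
The set $K\cap M_0$ is bounded. There is a radius $R_0\ge1$ such that the balls $B_i=B(x_i,R_0)$ cover $K$. Their volumes are comparable to $1$, and the balls $2B_i=B(x_i,2R_0)$ have bounded overlap.

It remains to define $\chi_0$. If $M_0$ has finite volume, put $\chi_0=1$. Otherwise put
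$$\chi_0=\psi+(1-\psi)\sum_j\chi_{(j,1)} .$$
Here $\psi\in C_0^\infty(M)$ equals $1$ on $\{0<\rho\le1\}$ and on the finitely many balls $2B_i$ that meet $M_0$.

In both cases $\chi_0=1$ on $\{\rho>0\}$ and on every $2B_i$, and $\chi_0$ is bounded and integrable on $M_0$. For every $i\in I$, the functions $\nabla\chi_i$ and $\De\chi_i$ vanish outside $M_i$, are uniformly bounded, and have supports of uniformly bounded volume.

We define the \emph{fluxes} of a function $f$ by
$$\Phi_i(f)=\int_M\nabla f\cdot\nabla\chi_i,\qquad \|\Phi(f)\|_p=\Bigl(\sum_{i\ne0}|\Phi_i(f)|^p\Bigr)^{1/p}.$$
H\"older's inequality gives $\|\Phi(f)\|_p\le C\|\nabla f\|_p$. Either $\Phi_0=0$, or $\chi_0-\sum_j\chi_{(j,1)}\in C_0^\infty(M)$. In both cases
\begin{equation}\label{flux0}
|\Phi_0(f)|\le C\bigl(\|\De f\|_p+\|\Phi(f)\|_p\bigr).
\end{equation}

\subsection{The gradient is controlled by the fluxes}

\begin{prop}\label{elliptic}
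For all $f\in\cD$ we have $\|\nabla f\|_p\le C\bigl(\|\De f\|_p+\|\Phi(f)\|_p\bigr)$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a source in $K$.} Let $f_1=(\De+\one_K)^{-1}\De f$. By Lemma \ref{gap}, $f_1\in\cD$ and $\|f_1\|_p+\|\De f_1\|_p\le C\|\De f\|_p$. By \eqref{interp}, $\|\nabla f_1\|_p$ satisfies the same bound, and hence so does $\|\Phi(f_1)\|_p$.

Moreover $\De(f-f_1)=\one_Kf_1$. Replacing $f$ by $f-f_1$, we may assume that $h=\De f$ vanishes outside $K$.

\emph{Step 2: the model function.} Let $m_i$ be the mean of $f$ on $B_i$. Put $a_0=m_0$ and $a_i=m_i-m_{i^-}$ for $i\ne0$, and let
$$F=\sum_{i\in I}a_i\chi_i,\qquad u=f-F .$$
We have $F=m_{i^-}+a_i\chi_i$ on $M_i$ for $i\neq0$, and $F=m_0\chi_0$ on $M_0$. Since $(m_i)\in\ell^2$, it follows from \eqref{slab} that $F$ and $u$ belong to $\cD$.

For $n\ge0$ let $e_n$ be the $L^2$ norm of $\nabla f$ on $\{|\rho-n|\le C_2\}$, where $C_2$ is a large constant. The ball $2B_i$ meets only sets $M_{i'}$ whose index $i'$ is a bounded number of steps from $i$. So the Poincar\'e inequality on balls $B(x_i,C)$ gives
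\begin{equation}\label{poinc}
|a_i|\le Ce_{|i|}\quad(i\ne0),\qquad \|u\|_{L^2(2B_i)}\le Ce_{|i|}\quad(i\in I).
\end{equation}

If $M_0$ has infinite volume, we also have $|a_0|\le Ce_0$. To see this, apply \eqref{hardy} to $(1-\theta(\rho))f$. The sets $K\cap\{\rho\le1\}$ and $\{0<\rho\le1\}$ are bounded, so the Poincar\'e inequality gives
$$\int_{M_0}f^2\le C_3(e_0^2+m_0^2).$$
Here $C_3$ does not change when $C_2$ is increased. Choose a ball $B\supset B_0$ with $\vol(B\cap M_0)\ge4C_3$, and take $C_2$ so large that $\rho\le C_2$ on $B$. Then
$$4C_3m_0^2\le2\int_{M_0}f^2+2\int_B(f-m_0)^2\le2C_3m_0^2+Ce_0^2 ,$$
which is the claimed bound.

If $M_0$ has finite volume, then $\nabla\chi_0=0$ and $a_0$ does not enter $\nabla F$ or $\De F$. In that case the index $0$ is omitted from the sums involving $a_i$ below.

\emph{Step 3: a weighted energy estimate.} Fix an integer $m\ge0$ and a small $\eta\in(0,1]$. Put
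$$w=e^{-\eta|\rho-m|},\qquad w_n=e^{-\eta|n-m|},\qquad E^2=\int_M w|\nabla f|^2 .$$
The constants in this step are independent of $m$ and $\eta$. We have $|\nabla w|\le C\eta w$, and $\sum_n w_ne_n^2\le CE^2$. By Step 2,
$$\sum_i w_{|i|}a_i^2+\int_Mw|\nabla u|^2+\int_Kwu^2\le CE^2 .$$
Apply \eqref{hardy} to $w^{1/2}u$. If $\eta$ is small, the term containing $\nabla w$ can be absorbed, and we get $\int_M wu^2\le CE^2$.

Now write $\nabla f=\nabla u+\sum a_i\nabla\chi_i$ and integrate by parts:
$$E^2=\int_Mwuh-\int_Mu\,\nabla w\cdot\nabla f+\sum_ia_i\int_{M_i}w\,\nabla f\cdot\nabla\chi_i .$$
On $M_i$ we have $|w-w_{|i|}|\le C\eta w_{|i|}$. Hence
$$E^2\le CE\Bigl(\int_Mwh^2\Bigr)^{1/2}+C\eta E^2+CE\Bigl(\sum_{i\in I}w_{|i|}\Phi_i(f)^2\Bigr)^{1/2}.$$
We fix $\eta$ small enough to absorb the middle term.

The function $h$ vanishes outside $K$, and $\vol(K\cap M_i)\le C$ for every $i\in I$. So $\|h\|_{L^2(M_i)}\le C\|h\|_{L^p(M_i)}$. Since $e_m\le CE$, we obtain
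$$e_m^2\le C\sum_{i\in I}e^{-\eta||i|-m|}\Bigl(\|h\|_{L^p(M_i)}^2+\Phi_i(f)^2\Bigr).$$
Young's convolution inequality in $\ell^{p/2}$ and \eqref{flux0} give
\begin{equation}\label{energy}
\|(e_n)\|_{\ell^p}\le C\Lambda,\qquad\text{where }\Lambda=\|h\|_p+\|\Phi(f)\|_p .
\end{equation}

\emph{Step 4: the remainder.} By Step 2 and \eqref{energy}, $\|\nabla F\|_p+\|\De F\|_p\le C\Lambda$. Hence $\|\De u\|_p\le C\Lambda$.

The injectivity radius is uniformly bounded from below on the balls $2B_i$. Interior elliptic regularity therefore gives
$$\|u\|_{L^p(B_i)}\le C\bigl(\|u\|_{L^2(2B_i)}+\|\De u\|_{L^p(2B_i)}\bigr).$$
Summing over $i$ and using \eqref{poinc} and \eqref{energy}, we get $\|\one_Ku\|_p\le C\Lambda$.

Since $u=(\De+\one_K)^{-1}(\De u+\one_Ku)$, Lemma \ref{gap} gives $\|u\|_p\le C\Lambda$. Then \eqref{interp} gives $\|\nabla u\|_p\le C\Lambda$. As $f=F+u$, the proof is complete.
\end{proof}

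\subsection{The Riesz transform on $M$}\label{concl}
The remaining estimate is the dual form of a reverse Riesz inequality for functions of $\rho_j$.

\begin{prop}\label{fluxes}
For all $f\in\cD$ we have $\|\Phi(f)\|_p\le C\|\De^{1/2}f\|_p$.
\end{prop}

\begin{proof}
Fix $j$. For $g\in L^2(M)$ define a sequence $\Psi g$ on the positive integers by
$$(\Psi g)_n=\int_M\cR g\cdot\nabla\chi_{(j,n)} .$$
Then $\Phi_{(j,n)}(f)=(\Psi\De^{1/2}f)_n$. By \eqref{slab}, $\Psi$ is bounded from $L^2$ to $\ell^2$.

Let $g\in L^2\cap L^\infty$, and let $J$ be a finite interval of positive integers. Let $(\alpha_n)_{n\in J}$ have sum zero. The function $b=\sum\alpha_n\chi_{(j,n)}$ vanishes outside $\bigcup_{n\in J}M_{(j,n)}$, a set of volume at most $C\#J$. It satisfies $\|\nabla b\|_2\le C\|\alpha\|_{\ell^2}$. By Lemma \ref{mass},
$$\Bigl|\sum_{n\in J}\alpha_n(\Psi g)_n\Bigr|=\Bigl|\int_Mg\,\De^{1/2}b\Bigr|\le C(\#J)^{1/2}\|\alpha\|_{\ell^2}\|g\|_\infty .$$
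Taking the supremum over $\alpha$, we see that the mean oscillation of $\Psi g$ on $J$ is at most $C\|g\|_\infty$.

Let $(\Psi g)^\sharp$ be the dyadic sharp maximal function of $\Psi g$. The sublinear map $g\mapsto(\Psi g)^\sharp$ is thus of types $(2,2)$ and $(\infty,\infty)$. By Marcinkiewicz interpolation, $\|(\Psi g)^\sharp\|_{\ell^p}\le C\|g\|_p$ for $g\in L^2\cap L^p$. Since $\Psi g\in\ell^2$, the Fefferman--Stein inequality \cite{FS} gives $\|\Psi g\|_{\ell^p}\le C\|g\|_p$.
\end{proof}

Propositions \ref{elliptic} and \ref{fluxes} show that
\begin{equation}\label{low}
\|\nabla f\|_p\le C\bigl(\|\De f\|_p+\|\De^{1/2}f\|_p\bigr),\qquad f\in\cD .
\end{equation}

Let $g\in L^2\cap L^p$ and $\sigma>0$, and put $f=(\De^{1/2}+\sigma)^{-1}g$. The Poisson semigroup is contractive on $L^p$, so $f\in L^2\cap L^p$ and $\|\De^{1/2}f\|_p\le2\|g\|_p$. Write $f=f'+f''$, with $f'=(1+\De)^{-1}f\in\cD$. Then
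$$f''=\De f'=\De^{1/2}(1+\De)^{-1}\De^{1/2}f .$$
Hence the $L^p$ norms of $\De f'$, $\De^{1/2}f'$, $f''$ and $\De^{1/2}f''$ are all at most $C\|g\|_p$.

Apply \eqref{low} to $f'$ and \eqref{bakry} to $f''$. This gives $\|\nabla f\|_p\le C\|g\|_p$, with $C$ independent of $\sigma$. As $\sigma\to0$, $\nabla f$ tends to $\cR g$ in $L^2$, and Fatou's lemma gives $\|\cR g\|_p\le C\|g\|_p$.

This holds for every $p\in(2,\infty)$, and Theorem \ref{thA} covers $1<p\le2$. So iv) implies i), and Theorem \ref{main} is proved. \qed

\subsection{A comment on surface groups}
For Kleinian surface groups, condition iv) can be interpreted through the bi-Lipschitz model of \cite{Mi,BCM}. Nothing above depends on this interpretation.

The boundary torus of a tube is described there by a meridian coefficient $\omega$ in the upper half-plane. The real part of $\omega$ records the twisting about the core curve. The imaginary part records the projections of the end invariants to the non-annular subsurfaces bordered by that curve.

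The radius of the tube is governed by $|\omega|$, but its volume, like our $\ell(T)$, is governed by $\operatorname{Im}\omega$. In these terms, Theorem \ref{main} says that unbounded twisting does not affect the Riesz transform, whereas unbounded imaginary parts make it unbounded for every $p>2$.

\end{document}
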